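\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\val}{\operatorname{val}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Smooth tropical canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the canonical embedding of a Mumford curve of any genus can be made tropically smooth by finitely many linear modifications, provided that its skeleton is not hyperelliptic. Thus every non-hyperelliptic metric graph is the skeleton of a smooth tropical canonical curve. In residue characteristic other than $2$ we also decide which hyperelliptic trivalent graphs occur. All those of genus at least $6$ do, and the lollipop graph of genus $3$ occurs in odd residue characteristic but not in residue characteristic zero.
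\end{abstract}

\maketitle

\section{Introduction}

A non-hyperelliptic algebraic curve of genus $g$ is embedded by its differentials as a smooth curve of degree $2g-2$ in $\PP^{g-1}$. Baker, Len, Morrison, Pflueger and Ren \cite{BLMPR} studied the tropical side of the first case, that of plane quartics. They proved that the skeleton of a smooth tropical quartic in $\RR^2$ is never hyperelliptic. The converse fails, since the edge lengths of such a skeleton satisfy non-trivial inequalities \cite{BJMS}.

This defect disappears, in every genus, once $\RR^{g-1}$ is replaced by its linear modifications, which are the tropicalizations of $\PP^{g-1}$ under linear embeddings $\PP^{g-1}\subset\PP^n$. We work over an algebraically closed complete field $K$ with value group $\RR$ and residue field $k$, and prove two theorems.

\begin{theorem*}(\ref{thm:main})
Let $X$ be a Mumford curve of genus $g\geq 3$ whose skeleton is not hyperelliptic. Every finite set of nonzero regular differentials on $X$ can be enlarged to one that gives a smooth tropicalization. In particular, every non-hyperelliptic metric graph of genus $g\ge3$ is the skeleton of a smooth tropical canonical curve.
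\end{theorem*}

\begin{theorem*}(\ref{thm:trivalent})
Suppose that $\operatorname{char}k\neq 2$. A trivalent metric graph of genus $g\geq3$ is the skeleton of a smooth tropical canonical curve, with exactly these exceptions: the symmetric theta graphs, which have genus at most $5$, and, when $\operatorname{char}k=0$, the lollipop graphs.
\end{theorem*}

Smoothness is defined in Definition~\ref{def:smooth}, and the exceptional graphs in Definition~\ref{def:exceptions}. The second theorem shows that the non-hyperellipticity theorem of \cite{BLMPR} is special to low genus.

\medskip

The closest earlier result is due to Hahn, Markwig, Ren and Tyomkin \cite{HMRT}. They showed that a trivalent graph of genus $3$ is the skeleton of a \emph{faithfully} tropicalized quartic in a modified plane exactly when it is not the skeleton of a hyperelliptic curve. Their proof builds one quartic for each graph, case by case. Faithfulness asks only that the skeleton be embedded isometrically. Smoothness is a condition on the whole tropical curve, including its rays and the lattice at each vertex. The lollipop graph shows that the two problems have different answers.

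Jell \cite{Je} proved that every Mumford curve has smooth tropicalizations if arbitrary rational functions are allowed as coordinates. Our first theorem is the analogue of his result with only linear forms on the canonical model. Repairing a tropicalization by linear forms was studied by Cueto and Markwig \cite{CM}, chiefly for plane cubics. Kawaguchi and Yamaki \cite{KY} obtained faithful tropicalizations from line bundles of large degree, and Manjunath \cite{Ma} obtained weakly faithful ones for certain canonical curves. The complete canonical system of a non-hyperelliptic metric graph is known to separate points \cite{HMY,Am}, but its members need not come from differentials \cite{MUW}.

\medskip

The main difficulty is to make the repairs stop. Each new differential has $2g-2$ zeros, only $g-1$ of which can be prescribed, and every zero contributes a ray that may create a new singularity. We get around this with a tropical Bertini lemma (Lemma~\ref{lem:bertini}), which ends the process after two rounds. The idea of controlling zeros by points whose complement in the skeleton is connected comes from \cite{BR,Je}.

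\medskip

Our proof uses compactness and gives no bound on the number of differentials needed. It also leaves the following open.

\begin{question}
Which hyperelliptic graphs with a vertex of valence at least $4$ are skeletons of smooth tropical canonical curves?
\end{question}

\section{Preliminaries}

Throughout, $\Gamma$ is a compact connected metric graph without leaves, of genus $g\geq3$. Its \emph{vertices} are the points of valence at least $3$.

\subsection{Divisors on metric graphs}

We use the divisor theory of \cite{BN,GK,MZ}, including the Riemann--Roch formula
\[
r(D)-r(K_\Gamma-D)=\deg D+1-g.
\]
The graph is \emph{hyperelliptic} if it has a divisor of degree $2$ and rank $1$. Two distinct points are linearly equivalent exactly when they are joined by a path contained in the union of the bridges. The effective classes of degree $m$ form a compact polyhedral subset $W_m\subset\Pic^m(\Gamma)$ of dimension at most $m$.

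A sum $E$ of $m\leq g$ distinct points of valence $2$ is \emph{nonseparating} if $\Gamma\setminus E$ is connected. We also view $E$ as a point of $\Gamma^m$. The nonseparating divisors form an open set, and have the following properties.

\begin{enumerate}
\item[(N1)] A nonseparating divisor is the only effective divisor in its class.
\item[(N2)] Near a nonseparating divisor, the map $E\mapsto[E]$ is affine and injective.
\item[(N3)] The classes of nonseparating divisors are dense in $W_m$.
\end{enumerate}

The first two are standard \cite{MZ}. The third follows from a theorem of Gross, Shokrieh and T\'othm\'er\'esz \cite{GST}: each class in $W_m$ is represented by $m$ points chosen on distinct closed edges in the complement of a spanning tree.

\subsection{Mumford curves and their differentials}

Let $X$ be a Mumford curve over $K$ with minimal skeleton $\Gamma$, and let $\tau\colon X^\an\to\Gamma$ be the retraction. Every $\Gamma$ arises in this way. A point of $\tau^{-1}(x)$ is said to lie \emph{over} $x$. We refer to \cite{BPR} for the following facts.

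For $x\in\Gamma$, the set $\tau^{-1}(x)\setminus\{x\}$ is a disjoint union of open discs. The directions in $X^\an$ at $x$ correspond to the closed points of a residue curve $\PP^1_k$. For a nonzero rational function $u$, the function $\val u$ is piecewise linear and harmonic away from the zeros and poles. Its slope in a direction at $x$ is the order of the reduction of $u$ at the corresponding point. If $u$ has no zero or pole over $x$, then $\val u$ is constant on $\tau^{-1}(x)$. If its only zero or pole over $x$ is a simple zero $P$, then
\begin{equation}\label{eq:fibre}
\val u(p)=\val u(x)+\operatorname{length}\big([x,p]\cap[x,P]\big)\qquad\text{for $p$ over $x$}.
\end{equation}

By a \emph{form} we mean a nonzero regular differential $\omega$ on $X$. Put $D_\omega=\tau_*\operatorname{div}\omega$. Any $g-1$ points of $X(K)$ are zeros of some form. The K\"ahler valuation of $\omega$ is a piecewise linear function $F_\omega$ on $\Gamma$, with $F_\omega-F_\eta=\val(\omega/\eta)$; see \cite{TT}. At $x\in\Gamma$, a suitable scalar multiple of $\omega$ reduces to a nonzero meromorphic differential $\widetilde\omega_x$ on the residue curve. In a direction along $\Gamma$, the order of $\widetilde\omega_x$ is the outgoing slope of $F_\omega$ minus $1$. In any other direction, it is the number of zeros of $\omega$ in the corresponding disc. Hence
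\begin{equation}\label{eq:slopes}
D_\omega(x)=K_\Gamma(x)-(\text{sum of the outgoing slopes of $F_\omega$ at $x$}).
\end{equation}
In particular $D_\omega\sim K_\Gamma$, and the slopes of $F_\omega$ are at most $2g-2$ in absolute value.

Finally, suppose that $\omega_1,\dots,\omega_g$ have linearly independent reductions at $x$. Then they are a basis, the reduction at $x$ of any form lies in the span of their reductions, and
\begin{equation}\label{eq:orth}
F_{\sum c_i\omega_i}(x)=\min_i\big(\val c_i+F_{\omega_i}(x)\big).
\end{equation}

\subsection{Smooth tropical canonical curves}

A \emph{system} is a finite set of forms $S=\{\omega_0,\dots,\omega_n\}$ spanning $H^0(X,\Omega_X)$. A \emph{monomial} in $S$ is a rational function $\prod\omega_i^{a_i}$ with $a_i\in\mathbb Z$ and $\sum a_i=0$. Let $\Sigma_S\subset X^\an$ be the union of $\Gamma$ and the rays $[\tau(P),P)$, where $P$ runs over the zeros of the $\omega_i$. The system maps $X$ to a linear subspace $\PP^{g-1}\subset\PP^n$. The resulting tropical curve is the image of
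\[
\trop_S=\big(\val(\omega_1/\omega_0),\dots,\val(\omega_n/\omega_0)\big)\colon\Sigma_S\to\RR^n .
\]

\begin{definition}\label{def:smooth}
A \emph{slope vector} at a point of a graph is a family of integers with sum zero, indexed by the directions at that point. The system $S$ is \emph{smooth} if $\trop_S$ is injective on $\Sigma_S$ and every slope vector at every point of $\Sigma_S$ is the vector of outgoing slopes of $\val u$ for some monomial $u$. We then call $\trop_S(\Sigma_S)$ a \emph{smooth tropical canonical curve}.
\end{definition}

Such a curve is smooth in the usual sense \cite{Je}: all weights are $1$, and the primitive directions at a vertex of valence $m$ span a saturated lattice of rank $m-1$. It has degree $2g-2$ and lies in a tropical linear space of dimension $g-1$. With the lattice length it is isometric to $\Sigma_S$, so its skeleton is $\Gamma$. For $g=3$ and $n=2$ these are the curves of \cite{BLMPR}.

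\begin{remark}
A hyperelliptic curve $X$ has no smooth system. Its involution preserves $\Sigma_S$ and every monomial, so injectivity would force it to fix every zero $P$. All monomials would then have even slope on the ray towards $P$. Thus a smooth system always defines an embedding of $X$.
\end{remark}

\section{Resolving a canonical curve by linear modifications}

The classical proof that the canonical map is an embedding shows, by Riemann--Roch, that any two points impose independent conditions on differentials. We need a version of this that holds uniformly over open subsets of $\Gamma$.

\begin{definition}\label{def:independent}
A pair $(x,y)$ of points of $\Gamma$, possibly equal, is \emph{independent} if there are neighborhoods $U$ of $x$ and $U'$ of $y$, and a nonempty open set $\mathcal O$ of nonseparating divisors of degree $g-2$, such that no form satisfies
\[
D_\omega\geq x'+y'+E\qquad\text{with } x'\in U,\ y'\in U',\ E\in\mathcal O.
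\]
\end{definition}

After shrinking, we always assume that $U$ and $U'$ are open stars centered at $x$ and $y$, equal if $x=y$ and disjoint otherwise, and that they are disjoint from every $E\in\mathcal O$.

\begin{lemma}\label{lem:RR}
If $r(x+y)=0$, then $(x,y)$ is independent.
\end{lemma}

\begin{proof}
By Riemann--Roch, $r(K_\Gamma-x-y)=g-3$. So the class of $K_\Gamma-x-y-E$ lies outside $W_{g-2}$ for some effective $E$ of degree $g-2$. This condition is open in $x$, $y$ and $[E]$, and by (N3) we may take $E$ nonseparating.
\end{proof}

Independence will supply two kinds of coordinates.

\begin{definition}
Let $S$ be a finite set of forms. An open set $N\subset\Gamma$ is a \emph{chart} for $S$ if
\begin{enumerate}
\item some form in $S$ has no zero over $N$, and
\item the valuations of the monomials with no zero or pole over $N$ separate the points of $N$ and realize every slope vector of $\Gamma$ at every point of $N$.
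\end{enumerate}
Two forms $\omega,\eta$ \emph{distinguish} the points $x\neq y$ of $\Gamma$ if, for some neighborhoods $U$ of $x$ and $U'$ of $y$, the sets of values of $\val(\omega/\eta)$ on $\tau^{-1}(U)$ and on $\tau^{-1}(U')$ are disjoint.
\end{definition}

\begin{lemma}\label{lem:pencil}
Let $(x,y)$ be independent. If $x\neq y$, then some two forms distinguish $x$ and $y$. If $x=y$, then $x$ lies in a chart for some finite set of forms.
\end{lemma}

\begin{proof}
Lift some $E\in\mathcal O$ to $g-2$ points of $X(K)$, and take a pencil of forms vanishing at them. If $x\ne y$, no member has zeros over both $U$ and $U'$. If $x=y$, no member has two zeros over $U$, counted with multiplicity. Every point of $X(K)$ is a zero of some member, so the pencil has no base point over $U\cup U'$. Let $\pi\colon X^\an\to\PP^{1,\an}$ be the map it defines. This map is open, the $K$-points are dense in its target, and their preimages are $K$-points.

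\smallskip

Suppose that $x\neq y$. The connected open sets $\pi(\tau^{-1}U)$ and $\pi(\tau^{-1}U')$ have no $K$-point in common, so they are disjoint. Choose a member $\omega$ with a zero over $U$ and a member $\eta$ with a zero over $U'$, and use the coordinate $z=\omega/\eta$ on $\PP^1$. The first set contains $0$ and the second contains $\infty$. Since $\PP^{1,\an}$ is a tree, each of the two sets contains its own retraction to the path $[0,\infty]$. The function $\val z$ factors through this retraction and is injective on the path. So $\omega$ and $\eta$ distinguish $x$ and $y$.

\smallskip

Suppose that $x=y$. Then $\pi$ is injective on the $K$-points of $\tau^{-1}(U)$. It is therefore injective on all of $\tau^{-1}(U)$, because disjoint neighborhoods of two points with the same image would have images sharing a $K$-point. For each arm $i$ of the star $U$, choose a $K$-point $P_i$ over an interior point of that arm, and let $\omega_i$ be the member vanishing at $P_i$. Its only zero over $U$ is $P_i$, and this zero is simple.

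By injectivity, $\omega_i/\omega_j$ maps the path $[P_i,P_j]$ in $\tau^{-1}(U)$ onto $[0,\infty]$, and maps the rest of $\tau^{-1}(U)$ into the complement of $[0,\infty]$. So its valuation is locally constant off this path. By harmonicity, it has slope $1$ towards $P_i$ all along the path. Let $N$ be a smaller star around $x$ that avoids all the points $\tau(P_i)$. On $N$, the function $\val(\omega_i/\omega_j)$ has outgoing slope $1$ on arm $i$, slope $-1$ on arm $j$, and slope $0$ on the other arms. Hence $N$ is a chart for the $\omega_i$.
\end{proof}

Call a zero $P$ of a form in $S$ \emph{isolated} if some monomial in $S$ has a simple zero at $P$ and no other zero or pole over $\tau(P)$. Suppose that $\tau(P)$ lies in a chart, and that some $\omega\in S$ vanishing at $P$ has $D_\omega(\tau(P))=1$. Then $P$ is isolated, as we may divide $\omega$ by a form with no zero over the chart.

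\begin{lemma}\label{lem:criterion}
A system $S$ is smooth if it satisfies the following conditions.
\begin{enumerate}
\item[(i)] The charts for $S$ cover $\Gamma$, and any two points not lying in a common chart are distinguished by forms in $S$.
\item[(ii)] Every zero of every form in $S$ is isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
For each zero $P$, let $u_P$ be a monomial isolating it. Let $p\neq q$ be points of $\Sigma_S$. If $\tau(p)\neq\tau(q)$, their images differ by (i). If both lie over $x$, we may assume that $p\notin[x,q]$. Choose a zero $P$ with $p\in[x,P)$. Then $\val u_P(p)>\val u_P(q)$ by \eqref{eq:fibre}. So $\trop_S$ is injective.

Now let $p\in\Sigma_S$ lie over $x$. Each direction of $\Sigma_S$ at $p$ that points away from $\Gamma$ leads to some zero $P$. By \eqref{eq:fibre}, $\val u_P$ has slope $1$ in this direction and slope $0$ in the other directions pointing away from $\Gamma$. If $p\notin\Gamma$, only one further direction remains, so these vectors generate all slope vectors. If $p=x$, they do so together with the vectors provided by a chart.
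\end{proof}

Condition (i) is preserved when $S$ is enlarged, but condition (ii) is not. To achieve (ii) we need many forms whose zeros lie over distinct points of $\Gamma$. Call $y\in\Gamma$ \emph{free} if every $K$-point over $y$ is a zero of a form $\omega$ such that $D_\omega$ has no multiple point.

\begin{lemma}\label{lem:bertini}
\begin{enumerate}
\item[(a)] All but finitely many points of $\Gamma$ outside the bridges are free.
\item[(b)] Fix $x\in\Gamma$. For a dense set of nonseparating divisors $E$ of degree $g-2$, the following holds: if $R$ is effective and $x+E+R\sim K_\Gamma$, then every multiple point of $E+R$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take an edge that is not a bridge, and complete it to $g-1$ edges whose removal leaves $\Gamma$ connected. Let $E=e_1+\dots+e_{g-1}$ range over the product of these open edges, with $e_1$ on the given one. Suppose that $E+R$ has a multiple point for some effective $R\sim K_\Gamma-E$. There are two possibilities. If $R$ contains some $e_i$, then
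\[
[K_\Gamma-E-e_i]\in W_{g-2}.
\]
If $R$ itself has a multiple point, then
\[
[K_\Gamma-E]\in\{[2y]:y\in\Gamma\}+W_{g-3}.
\]
Both sets on the right are polyhedral of dimension at most $g-2$. By (N2), the affine maps $E\mapsto[E]$ and $E\mapsto[E+e_i]$ have rank $g-1$. So these exceptional $E$ lie in finitely many hyperplanes.

Hence all but finitely many points $y$ of the given edge occur as $e_1$ in some $E$ that is not exceptional. Given $P$ over such a point $y$, take a form vanishing at $P$ and at lifts of $e_2,\dots,e_{g-1}$. Its divisor on $\Gamma$ is of the form $E+R$, and so has no multiple point.

\smallskip

(b) All points of a bridge are linearly equivalent. So by (a), the classes $[2y]$ with $y$ not free form a finite set $Z$. If $R$ has a multiple point that is not free, then $[K_\Gamma-x-E]\in Z+W_{g-3}$. By (N2), this confines $E$ to a polyhedral set of dimension at most $g-3$. By (a), so does the condition that some point of $E$ is not free. Every other $E$ has the required property.
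\end{proof}

\begin{proposition}\label{prop:resolution}
Suppose that $(x,x)$ is independent for every $x\in\Gamma$, and that any two distinct points of $\Gamma$ are distinguished by some two forms. Then every finite set of forms on $X$ is contained in a smooth system.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pencil} and compactness, we can enlarge the given set so that finitely many charts $N_a$ cover $\Gamma$. The complement of $\bigcup_a N_a\times N_a$ in $\Gamma\times\Gamma$ is compact and misses the diagonal. Being distinguished by two given forms is an open condition. So a further finite enlargement gives a system $S_0$ satisfying condition (i) of Lemma~\ref{lem:criterion}. We obtain (ii) in two rounds.

Let $P$ be a zero of a form in $S_0$, lying over $x$. Take the open set $\mathcal O$ attached to the pair $(x,x)$, and choose $E\in\mathcal O$ as in Lemma~\ref{lem:bertini}(b). Add a form $\omega_P$ vanishing at $P$ and at a lift of $E$. Independence gives $D_{\omega_P}(x)=1$, so $P$ is now isolated. By the choice of $E$, every multiple point of $D_{\omega_P}$ is free. Do this for each $P$.

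A zero $Q$ that is still not isolated is a zero of some $\omega_P$ lying over a multiple point of $D_{\omega_P}$. Since that point is free, we can add a form vanishing at $Q$ whose divisor on $\Gamma$ has no multiple point. All the zeros of this form, including $Q$, are isolated. After doing this for each $Q$, the system satisfies (i) and (ii).
\end{proof}

If $\Gamma$ is not hyperelliptic, then $r(x+y)=0$ for all $x$ and $y$. Lemmas~\ref{lem:RR} and~\ref{lem:pencil} then verify the hypotheses of Proposition~\ref{prop:resolution}. This proves our first theorem, with no restriction on the characteristic, the valences or the edge lengths.

\begin{theorem}\label{thm:main}
If $X$ is a Mumford curve of genus $g\geq3$ with non-hyperelliptic skeleton, then every finite set of forms on $X$ is contained in a smooth system. In particular, every non-hyperelliptic metric graph of genus $g\ge3$ is the skeleton of a smooth tropical canonical curve.
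\end{theorem}

\section{Smooth tropical canonical curves can be hyperelliptic}

In this section $\Gamma$ is trivalent and hyperelliptic, and $\operatorname{char}k\neq2$. Riemann--Roch on $\Gamma$ no longer shows that every pair is independent. We will see that, for a suitable curve $X$, the offending canonical divisors usually fail to lift.

\medskip

By \cite[Theorem 3.13]{Ch}, $\Gamma$ has an involution $\iota$ whose quotient $T$ is a tree. The divisors $x+\iota x$ are all equivalent and have rank $1$. If $D$ is any divisor of degree $2$ and rank $1$, then $D+(g-2)(x+\iota x)$ has rank at least $g-1$, and so is canonical by Riemann--Roch. Therefore
\[
K_\Gamma\sim(g-1)(x+\iota x),\qquad\text{and}\qquad r(x+y)=1\ \text{ only if }\ y\sim\iota x .
\]
We call the connected components of the fixed locus of $\iota$ the \emph{fixed components}, and identify them with their images in $T$. The leaves of $T$ are fixed, and the edges fixed pointwise are exactly the bridges. By Euler characteristics, a subtree of $T$ meeting $b\geq1$ fixed components has connected preimage of genus $b-1$. In particular there are $g+1$ fixed components.

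\begin{definition}\label{def:exceptions}
A trivalent hyperelliptic graph is a \emph{symmetric theta graph} if it has a point $x\neq\iota x$ such that each component of $\Gamma\setminus\{x,\iota x\}$ has genus at most $1$. A \emph{lollipop graph} consists of three loops joined by bridges to a vertex, its \emph{center}.
\end{definition}

A symmetric theta graph has genus at most $5$. Those of genus $3$ are the hyperelliptic Mickey Mouse, one-bridge and two-bridge graphs of \cite{BLMPR}. Those of genus $4$ or $5$ come from a graph with two vertices and three parallel edges. In the middle of two or three of the edges, one inserts a double edge or attaches a loop by a bridge.

\medskip

We first describe some canonical divisors on $\Gamma$. Let $H\subset T$ be the convex hull of $j$ fixed components, where $j$ is $2$ or $3$, and assume that $H$ meets no other fixed component. For each of the other $g+1-j$ components $B$, choose a point of $T$ just outside $B$ on the path to $H$, and lift it to $\Gamma$. Let $E_H$ be the sum of the lifts. Each piece of $T$ cut out by the chosen points contains a fixed component, so $E_H$ and $\iota E_H$ are nonseparating. We will use the canonical divisors
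\[
D=E_H+\iota E_H\quad(j=2),\qquad\qquad D=x+\iota x+E_H+\iota E_H\quad(j=3).
\]
When $j=2$, let $\omega_H$ be a form vanishing on a lift of $E_H$. By (N1), $D_{\omega_H}=D$ on every curve $X$ with skeleton $\Gamma$.

Let $F$ be a function related to $D$ by \eqref{eq:slopes}. It is $\iota$-invariant. Let $s$ be a general point of $T$ lying neither in a component $B$ as above nor between $B$ and its chosen point, and let $A$ be one of the two sides of $s$. Let $n$ be the number of fixed components of $H$ that meet $A$. Put $\epsilon=1$ if $j=3$ and $x$ lies over $A$, and $\epsilon=0$ otherwise. Sum \eqref{eq:slopes} over the preimage of $A$. Each $B\subset A$ adds $1$ to the genus and $2$ to the degree of $D$, so these components cancel. We find that the slope of $F$ over $s$, in the direction leaving $A$, is
\begin{equation}\label{eq:rule}
n-1-\epsilon\ \ \text{ if $s$ is not fixed},\qquad\qquad 2n-3-2\epsilon\ \ \text{ if $s$ is fixed}.
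\end{equation}

Next we choose the curve. Part (b) below is the residue obstruction at an ``inconvenient vertex'' of M\"oller, Ulirsch and Werner \cite{MUW}.

\begin{lemma}\label{lem:general}
There is a Mumford curve $X$ with skeleton $\Gamma$ on which every form $\omega$ has the following properties.
\begin{enumerate}
\item[(a)] $F_\omega$ is constant on every cycle of $\Gamma$ disjoint from $D_\omega$.
\item[(b)] If three bridges meet at a vertex outside $D_\omega$, then the outgoing slopes of $F_\omega$ there are not $(-1,-1,3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build $X$ by plumbing. For each vertex take a copy of $\PP^1$, with local parameters $z$, $1-z$, $1/z$ at $0$, $1$, $\infty$ assigned to the three half-edges. For each edge $e$, glue annuli by the equation $tt'=q_e$, where $t$ and $t'$ are the parameters at its ends and $\val q_e$ is its length. Since $k$ is infinite, we can multiply the $q_e$ by units so that no product $\pm\prod q_e^{n_e}$ with $0<\max|n_e|\leq2g-2$ is a unit with residue $1$.

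Let $v$ be a vertex outside $D_\omega$, with outgoing slopes $s_0,s_1,s_\infty$. For some $c_v\in K^*$, the form $\omega/c_v$ reduces to $z^{s_0-1}(1-z)^{s_1-1}dz$. On an adjacent annulus with outgoing slope $s$, write $\omega=\sum a_mt^m\,dt/t$. The elements $a_m/c_v$ reduce to the corresponding Laurent coefficients of the reduction. In particular $a_s/c_v$ has residue $\pm1$.

Suppose that the closed edge $e$ from $v$ to $v'$ is disjoint from $D_\omega$. Then the outgoing slope at $v'$ is $-s$, and the coefficient of $(t')^{-s}dt'/t'$ is $-a_sq_e^s$. So $c_vq_e^s/c_{v'}$ is a unit with residue $\pm1$. Multiplying these units around a cycle shows that all its slopes vanish. This proves (a).

In case (b) the reduction would be $dz/(z^2(1-z)^2)$, whose residue at $0$ is $2\neq0$. So $\omega$ would have a nonzero residue $a_0$ along the annulus of a bridge. This annulus disconnects $X^\an$ and $\omega$ has no poles, which contradicts the residue theorem \cite{TT}.
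\end{proof}

\begin{lemma}\label{lem:conjugate}
Let $X$ be as in Lemma~\ref{lem:general}, and assume that $\Gamma$ is not a symmetric theta graph. Then $(x,\iota x)$ is independent for every $x\in\Gamma$, except possibly when $x$ is the center of a lollipop graph.
\end{lemma}

\begin{proof}
Let $t\in T$ be the image of $x$. We claim that some component $T'$ of $T\setminus\{t\}$ meets at least three fixed components. If $x\neq\iota x$, this is the hypothesis on $\Gamma$. Suppose that $x$ is fixed and that the claim fails. Apart from the fixed component containing $t$, each bridge direction at $t$ then leads to at most one fixed component, and each other direction to at most two. Since $g\geq3$ and $x$ has valence at most $3$, the point $x$ is a vertex and these bounds are attained. If $x$ lies on three bridges, it is the center of a lollipop graph. Otherwise a non-fixed point close to $t$ has two fixed components on each side, and $\Gamma$ is a symmetric theta graph. This proves the claim.

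Choose fixed components $B_1,B_2,B_3$ meeting $T'$ whose convex hull $H$ meets no other. To do so, start with any one, and twice add one that is nearest to the hull of those already chosen. The paths connecting them lie in $T'$. We show that $D=x+\iota x+E_H+\iota E_H$ and its function $F$ violate Lemma~\ref{lem:general}. There are three cases.

\begin{enumerate}
\item The three components lie in different directions from a non-fixed point $c$. Since $c$ has valence $3$, the point $t$ lies in one of these directions, say that of $B_3$. By \eqref{eq:rule}, $F$ has slope $1$ on leaving $c$ towards $B_3$. The preimage of the path from $B_1$ to $B_3$ is a cycle disjoint from $D$. This violates (a).

\smallskip

In the remaining cases we may assume that $B_2$ lies between $B_1$ and $B_3$. Let $b_1,b_3\in B_2$ be the points nearest to $B_1,B_3$. As $\Gamma$ is trivalent, $b_1\neq b_3$ and both have valence $2$ in $T$.

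\smallskip

\item For $i=1$ or $i=3$, the point $t$ lies in the direction of $B_i$ from $b_i$. By \eqref{eq:rule}, $F$ has slope $1$ on leaving $b_i$ in this direction. The cycle over the path from $B_2$ to $B_i$ violates (a).

\smallskip

\item Otherwise the path from $t$ joins $[b_1,b_3]$ at an interior point $w\neq t$. The three edges of $\Gamma$ at $w$ are bridges, and $w$ is outside $D$. By \eqref{eq:rule}, $F$ has slope $1$ towards $w$ from both $b_1$ and $b_3$. By \eqref{eq:slopes}, the outgoing slopes at $w$ are $(-1,-1,3)$. This violates (b).
\end{enumerate}

If $(x,\iota x)$ were not independent, there would be forms with $D_{\omega_m}=x_m+y_m+E_m+R_m$, where $x_m\to x$, $y_m\to\iota x$, $E_m\to E_H$, and $R_m$ is effective. Along a subsequence, $R_m$ converges to an effective divisor equivalent to $\iota E_H$. By (N1) the limit is $\iota E_H$, so $D_{\omega_m}\to D$. Up to additive constants, $F_{\omega_m}$ then converges uniformly to $F$. For large $m$, the divisor $D_{\omega_m}$ misses a fixed neighborhood of the cycle or vertex found above. The slopes of $F_{\omega_m}$ there are integers, so they eventually agree with those of $F$. This contradicts Lemma~\ref{lem:general}.
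\end{proof}

\begin{lemma}\label{lem:allpairs}
Under the assumptions of Lemma~\ref{lem:conjugate}, any two distinct points of $\Gamma$ are distinguished by some two forms. Moreover $(x,x)$ is independent, unless $x$ is the center of a lollipop graph.
\end{lemma}

\begin{proof}
If $r(x+y)=1$, then either $y=\iota x$, or $x$ and $y$ lie in the same fixed component. By Lemmas~\ref{lem:RR}, \ref{lem:pencil} and~\ref{lem:conjugate}, it remains to distinguish two distinct points $x,y$ of a fixed component $B$.

Choose leaves $b,b'$ of the tree $B$ with $x,y\in[b,b']$. Let $H$ be the hull of $B$ and a nearest fixed component beyond $b$, and define $H'$ in the same way from $b'$. The forms $\omega_H$ and $\omega_{H'}$ have no zeros over a neighborhood of $B$. By \eqref{eq:rule}, $F_{\omega_H}$ has slope $1$ from $b$ to $b'$, and $F_{\omega_{H'}}$ has slope $-1$. So these forms distinguish $x$ and $y$.
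\end{proof}

The symmetric theta graphs really are exceptions. In genus $3$ this was shown in \cite{HMRT}.

\begin{lemma}\label{lem:theta}
If the skeleton of $X$ is a symmetric theta graph, then $X$ has no smooth system.
\end{lemma}

\begin{proof}
Let $x$ be as in Definition~\ref{def:exceptions}, with image $t\in T$. Let $T_1,\dots,T_m$ be the components of $T\setminus\{t\}$, and let $a_1,\dots,a_m$ be the corresponding points of the residue curve at $x$. Each $T_i$ contains one or two fixed components, so exactly $g+1-m$ of them contain two.

Consider a form $\omega_H$, and let $n_i$ be the number of fixed components of $H$ in $T_i$. By \eqref{eq:rule}, the reduction of $\omega_H$ at $x$ has divisor $-\sum n_ia_i$. For each $T_i$ with two fixed components, let $H$ be their hull. The reduction then has a double pole at $a_i$ and no other pole. For each $i\geq2$, let $H$ be the hull of fixed components nearest to $t$ in $T_1$ and in $T_i$. The reduction then has simple poles at $a_1$ and $a_i$ and no other pole.

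These are $g$ forms with linearly independent reductions at $x$, and likewise at $\iota x$. Their functions $F_{\omega_H}$ are $\iota$-invariant. By \eqref{eq:orth}, $F_\omega(x)=F_\omega(\iota x)$ for every form $\omega$. So $\trop_S$ is never injective.
\end{proof}

\begin{theorem}\label{thm:trivalent}
Suppose that $\operatorname{char}k\neq2$. A trivalent metric graph of genus $g\geq3$ fails to be the skeleton of a smooth tropical canonical curve if and only if it is a symmetric theta graph, or it is a lollipop graph and $\operatorname{char}k=0$. In particular, every trivalent metric graph of genus at least $6$ is such a skeleton.
\end{theorem}

\begin{proof}
Non-hyperelliptic graphs are covered by Theorem~\ref{thm:main}, symmetric theta graphs by Lemma~\ref{lem:theta}, and lollipop graphs by Appendix~\ref{app:lollipop}. For all other graphs, apply Lemma~\ref{lem:allpairs} and Proposition~\ref{prop:resolution}.
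\end{proof}

\appendix

\section{The lollipop graph}\label{app:lollipop}

Let $X$ have as skeleton a lollipop graph with center $x$. Choose the coordinate $z$ on the residue curve at $x$ so that the three bridges correspond to $a_1=0$, $a_2=1$ and $a_3=\infty$. Let $\eta_i=\omega_H$, where $H$ is the hull of the central fixed component and the tip of the $i$-th loop. By \eqref{eq:rule}, the reductions of $\eta_1,\eta_2,\eta_3$ at $x$ are, up to scalars,
\[
\frac{dz}{z^2},\qquad\frac{dz}{(1-z)^2},\qquad dz.
\]
They are independent, so the reduction of every form lies in their span.

\begin{proposition}
If $\operatorname{char}k=0$, then $X$ has no smooth system.
\end{proposition}

\begin{proof}
In a smooth system, some monomial has slope $1$ towards $a_1$, slope $-1$ towards $a_3$, and slope $0$ in all other directions at $x$. Reducing it gives an identity
\[
z=c\prod_j\Big(\frac{\alpha_j}{z^2}+\frac{\beta_j}{(1-z)^2}+\gamma_j\Big)^{m_j}
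\]
in $k(z)$. Extend the $2$-adic valuation of $\mathbb Q$ to $k$, and then to $k(z)$ as the Gauss valuation. The residue field $\kappa$ of $k$ is algebraically closed of characteristic $2$. After changing $c$, we may assume that each triple $(\alpha_j,\beta_j,\gamma_j)$ has minimal valuation zero. Each factor then reduces to a nonzero square in $\kappa(z)$, and $c$ is a unit. So $z$ is a square in $\kappa(z)$, which is false.
\end{proof}

\begin{proposition}
If $\operatorname{char}k$ is odd and $X$ is as in Lemma~\ref{lem:general}, then $X$ has a smooth system.
\end{proposition}

\begin{proof}
We first construct a chart at $x$. For a form $\omega$, put
\[
\Delta(\omega)=\operatorname{div}\widetilde\omega_x+2(a_1+a_2+a_3).
\]
By \eqref{eq:slopes}, the coefficient of $\Delta(\omega)$ at any point is the number of zeros of $\omega$ lying in that direction from $x$. If $\omega$ has a zero over the $i$-th loop, then $\widetilde\omega_x$ has no double pole at $a_i$. It is therefore a combination of the reductions of the other two $\eta_j$. Hence
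\[
\Delta(\omega)=2a_i+c+\sigma_i(c)
\]
for some $c\in\PP^1(k)$, where $\sigma_i$ is the involution of $\PP^1_k$ fixing the other two $a_j$. We have $\sigma_1(z)=2-z$ and $\sigma_2(z)=-z$, so $\sigma_1\sigma_2(z)=z+2$. As the characteristic is odd, $a_1$ and $a_2$ lie in the same orbit of the group generated by the $\sigma_i$. By symmetry, so does $a_3$.

Consider a sequence of distinct points $a_i=c_0,c_1,\dots,c_{m+1}=a_j$ with $c_{l+1}=\sigma_{i_l}(c_l)$, in which $c_1,\dots,c_m\notin\{a_1,a_2,a_3\}$. Necessarily $m\ge1$. Since the three points lie in one orbit, such a sequence exists for at least two of the three pairs $\{i,j\}$. Choose a $K$-point $P_1$ over $x$ in the direction $c_1$. Let $\omega_0$ vanish at $P_1$ and at a point over loop $i_0$. Its only zero over $x$ is $P_1$. For $l=1,\dots,m$ in turn, let $\omega_l$ vanish at $P_l$ and at a point over loop $i_l$. If $l<m$, it has exactly one more zero $P_{l+1}$ over $x$, in the direction $c_{l+1}$. If $l=m$, it has no further zero over $x$.

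Form the alternating products $\omega_0\omega_1^{-1}\omega_2\cdots$, dividing by $\eta_1$ when needed to get a monomial. The partial products, or their inverses, isolate the points $P_l$. The full product has no zero or pole over $x$, and its slope vector at $x$ is congruent to $a_i+a_j$ modulo $2$. The ratios of the $\eta_i$ generate the slope vectors divisible by $2$. So the forms from two such sequences, together with the $\eta_i$, realize every slope vector of $\Gamma$ at $x$. A small star around $x$ is then a chart for these forms, and all their zeros over $x$ are isolated.

\smallskip

Starting from these forms, run the proof of Proposition~\ref{prop:resolution}, using Lemma~\ref{lem:allpairs}, and omit the repairs for zeros over $x$. It suffices to arrange that each added form has at most one zero over $x$, for then that zero is already isolated.

This holds for the forms $\omega_H$, and for forms whose divisor on $\Gamma$ has no multiple point. Every other added form is required to vanish over two points $e$ and $y$. Here $e$ is the divisor $E$ of degree $g-2=1$, which may be chosen from a dense subset of an open set. The point $y$ is either given and different from $x$, or may be chosen in an open set. So we may assume that $e\neq\iota e$ and $y\notin\{x,\iota e\}$. If such a form had two zeros over $x$, then $2x+y+e\sim K_\Gamma$. This gives $y\sim\iota e$, and so $y=\iota e$, a contradiction. Lemma~\ref{lem:criterion} now shows that the resulting system is smooth.
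\end{proof}

\end{document}
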